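\documentclass{amsart}
\usepackage{amssymb, amsmath, enumitem}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{Two-generator knots with non-integral trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic knots of tunnel number one whose holonomy representations have non-integral traces, answering a question of Reid and Rouse. These knots have lens space surgeries, and integrality can be made to fail over every prime in a given finite set.
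\end{abstract}

\maketitle

\section{Introduction}
The traces of the holonomy representation of a finite volume hyperbolic 3-manifold are algebraic numbers. The manifold has \emph{non-integral trace} if one of them is not an algebraic integer. In that case the fundamental group acts non-trivially on a Bruhat--Tits tree, and by a theorem of Bass \cite{bass} the manifold contains a closed embedded essential surface. The converse fails, and non-integrality is hard to establish in families because it concerns one particular representation. Chesebro and DeBlois \cite{chesebrodeblois} found infinitely many two-component links with non-integral trace. Reid and Rouse \cite{reidrouse} found infinitely many knots, using cyclic branched covers, and at the end of their paper they ask the following.

\begin{question}\label{ques}
Is there a hyperbolic knot in $S^3$ with non-integral trace whose group is generated by two elements?
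\end{question}

Two-bridge knots cannot be examples, since their exteriors contain no closed essential surface \cite{hatcherthurston}. Other knots of tunnel number one do have such surfaces. In particular, Baker \cite{bakerclosed} found them for some of the Berge knots which lie on the fiber of the trefoil. We answer Question \ref{ques} within this class. Call an algebraic number \emph{non-integral over $p$} if it has negative valuation at some prime above $p$.

\begin{theorem}\label{intro thm}
Let $P$ be a finite set of primes. There are infinitely many hyperbolic knots $K$, of bounded volume, which lie on the fiber surface of the trefoil and have the following property. Under the holonomy representation of $S^3\setminus K$, the trace of the trefoil is non-integral over every $p\in P$.

In particular, there are infinitely many knots with non-integral trace which have tunnel number one, a two-generator group, and a lens space surgery.
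\end{theorem}

The knots are Dehn fillings of a single manifold $M$ with many cusps. We never compute their holonomy representations. Instead we find a representation of $\pi_1(M)$ over a $p$-adically valued field which is very close to an ideal point, and we prove that it is a generic point of the variety containing the characters of the fillings. These characters have small height, so their Galois conjugates equidistribute $p$-adically. Some conjugates must then come close to the representation we found, and this makes them non-integral.

\subsection{Outline}
Section \ref{sec:prelim} collects what we need about Dehn filling and equidistribution, and defines the knots. In Section \ref{sec:variety} we study the representations of $\pi_1(M)$. We prove an irreducibility statement and compute expansions near infinity. Theorem \ref{intro thm} is proved in Section \ref{sec:proofs}, and Section \ref{sec:final} contains some remarks and a question.

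\section{Preliminaries}\label{sec:prelim}

\subsection{Character varieties and Dehn filling}\label{subsec:filling}
For this material see \cite{cullershalen}, \cite{neumannzagier} and \cite[Appendix B]{boileauporti}.

Let $M$ be an oriented hyperbolic 3-manifold of finite volume with cusps numbered $0,\dots,N$, and let $u_i,h_i$ be a basis for the $i$th peripheral subgroup. Let $\chi_\infty$ be the character of a lift of the holonomy representation to $\SL_2\C$. The traces of $u_0,\dots,u_N$ are local coordinates on the character variety at $\chi_\infty$. Put $x_0=\chi_\infty(u_0)=\pm2$, and let $X$ be the unique irreducible component through $\chi_\infty$ of the set of characters with $\chi(u_0)=x_0$. This variety has dimension $N$ and is defined over $\Qb$. The functions $x_i(\chi)=\chi(u_i)$, $1\le i\le N$, are algebraically independent on it.

Suppose that $n_1,\dots,n_N$ are integers and $\min|n_i|$ is large. By Thurston's Dehn surgery theorem, the manifold obtained by filling the $i$th cusp along $h_iu_i^{-n_i}$ for $1\le i\le N$ is hyperbolic. Its volume is less than that of $M$, and tends to it as $\min|n_i|\to\infty$. Its holonomy, pulled back to $\pi_1(M)$, has a lift whose character lies in $X(\Qb)$ and tends to $\chi_\infty$. At this character $u_i$ has an eigenvalue
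\begin{equation}\label{eq:filling}
\lambda_i=\pm\exp\left(\frac{\pi\sqrt{-1}}{n_i-\tau_i}\right),
\end{equation}
where $\tau_i$ tends to the shape of the $i$th cusp in the basis $u_i,h_i$. If these bases are consistently oriented, the imaginary parts of the cusp shapes are non-zero and all have the same sign.

\subsection{Heights and equidistribution}
We write $h$ for the absolute logarithmic Weil height. A sequence of points of an irreducible variety is \emph{generic} if each proper subvariety contains only finitely many of its terms. A sequence in $(\Qb^*)^N$ is \emph{strict} if, for each non-zero $(k_1,\dots,k_N)\in\Z^N$, only finitely many of its terms $(\lambda_1,\dots,\lambda_N)$ satisfy $\prod\lambda_i^{k_i}=1$.

\begin{theorem}[Zhang {\cite[\S6]{zhang}}; see also \cite{bilu}]\label{thm:zhang}
A strict sequence in $(\Qb^*)^N$ whose heights tend to $0$ is generic.
\end{theorem}

Over a non-archimedean valued field, the \emph{Gauss norm} of a polynomial is the largest absolute value of a coefficient. It extends to an absolute value on rational functions, and it defines the \emph{Gauss point} of the Berkovich projective space.

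\begin{theorem}[Yuan {\cite[Theorem 3.1]{yuan}}, Chambert-Loir \cite{chambertloir}]\label{thm:yuan}
Let $Z$ be a normal, geometrically irreducible projective variety over a number field $k$, and let $\lambda:Z\to\PP^N$ be a finite surjective morphism. Let $(P_n)$ be a generic sequence in $Z(\Qb)$ with $h(\lambda(P_n))\to0$, and let $v$ be a finite place of $k$. Then the uniform measures on the Galois orbits of the $P_n$ converge weakly on the Berkovich space of $Z_{k_v}$. The limit gives positive mass to every point lying over the Gauss point of $\PP^N$.
\end{theorem}

This is Yuan's theorem for the pullback of $\mathcal O(1)$ with its Weil metric. The pullback is ample and semipositive, and $Z$ has height $0$ by the projection formula. At $v$ the metric is induced by the normalization of $\PP^N_{\mathcal O_v}$ in $Z_{k_v}$. The components of the special fiber of this model correspond to the points over the Gauss point. Chambert-Loir's limit measure weights each of them by the product of its multiplicity and its degree, and both are positive.

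\subsection{Knots on the fiber of the trefoil}\label{subsec:berge}
Let $F$ be a torus with one boundary component, with a base point on the boundary. Choose a basis $u,v$ of $\pi_1(F)$ for which the boundary is $[u,v]=uvu^{-1}v^{-1}$, and let $\alpha$ be the simple closed curve representing $u$. On pairs of elements of any group define
\[
(U,V)s=(U,VU),\qquad (U,V)t=(UV^{-1},V).
\]
These moves preserve the commutator and satisfy $sts=tst$, so they give a right action of the braid group $B_3$. On bases of $\pi_1(F)$ they are realized by the Dehn twists along the two basis curves. The open book with page $F$ and monodromy $st$ is $S^3$, and its binding is a trefoil.

The non-separating simple closed curves on a page of this open book form Berge's family VII \cite{berge}, up to mirror image. They are doubly primitive on a genus two Heegaard surface. Hence the non-trivial ones have tunnel number one, a two-generator group, and a lens space surgery.

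\subsection{A family of Berge knots}\label{subsec:family}
We use a surgery description of the kind given by Baker in \cite{bakervolume}. Fix an integer $r\ge1$, and put $m=r+6$ and $N=2m$. Define words $w_1,\dots,w_{N+1}$ by
\begin{align*}
w_1=\dots=w_6&=t^{-2},\\
w_7=\dots=w_m&=t^2s^3t^3s^2t^2,\\
w_{m+1}&=t^2s^2t^{-3}s^{-2}t^2,\\
w_{N+2-i}&=w_i^{-1}\qquad(1\le i\le m).
\end{align*}
Take $N+1$ slabs $F\times[0,1]$. Identify the two ends of the $i$th slab with $F$ in such a way that the basis at the top is obtained from the basis at the bottom by applying $w_i$. Stack the slabs cyclically to form an open book, with binding $B$. Let $J_i$ be the copy of $\alpha$ on the top of the $i$th slab, with indices modulo $N+1$. Let $M_r$ be the complement of $J_0\cup\dots\cup J_N$.

The group $\pi_1(F\setminus\alpha)$ is generated by $u$ and $[u,v]$. By van Kampen's theorem, $\pi_1(M_r)$ has generators $u_i,v_i,v_i'$ and relations
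\begin{equation}\label{eq:presentation}
(u_{i-1},v_{i-1})w_i=(u_i,v_i'),\qquad [u_i,v_i']=[u_i,v_i]\qquad(1\le i\le N+1).
\end{equation}
All these commutators equal a single element $\gamma$, which represents $B$. The peripheral subgroup of $J_i$ is generated by $u_i$ and the meridian $h_i=(v_i')^{-1}v_i$. These bases are consistently oriented, because the local picture is the same at every $J_i$. Filling along $h_iu_i^{-n_i}$ reglues the adjacent slabs by $s^{n_i}$.

For $n\ge2$ we use the coefficients
\begin{equation}\label{eq:coefficients}
n_i=n^{3^i}\ \ (1\le i\le m),\qquad n_{m+1}=1-n_m,\qquad n_{N+1-i}=-n_i\ \ (1\le i<m).
\end{equation}

\begin{lemma}\label{lem:knots}
Filling $J_1,\dots,J_N$ with the coefficients \eqref{eq:coefficients} turns $M_r$ into the complement of a knot $K_{r,n}\subset S^3$. The curve $B$ becomes a trefoil, and $K_{r,n}$ is a non-separating curve on its fiber.
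\end{lemma}

\begin{proof}
After the fillings, $J_0$ lies on a page of an open book with binding $B$ and monodromy $A(w_{m+1}s)A^{-1}$, where $A=w_1s^{n_1}\cdots w_ms^{n_m}$. The full twist $\Omega=t^2st^2s$ is central in $B_3$. Writing $\sim$ for conjugacy, we have
\[
w_{m+1}s\sim t^2st^2\cdot s^2t^{-3}s^{-2}=\Omega\, st^{-3}s^{-2}\sim\Omega\, s^{-1}t^{-3}=t^2st^{-1}\sim st. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hyperbolic}
If $r$ is large enough, then $M_r$ is hyperbolic of finite volume and $\gamma$ is loxodromic.
\end{lemma}

\begin{proof}
We glue along thrice-punctured spheres, as in \cite{agol}. Cut $M_r\setminus B$ along the pages containing the $J_i$. Each piece is the product of a punctured torus and an interval, with one curve removed from each end. Under $s\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $t\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, the lower left entry of $w_i$ is $\pm2$, $\pm29$ or $-49$, so the two curves have different slopes. The piece is therefore the convex core of the punctured torus group in which these two curves are parabolic (see \cite{kms,minsky}). This core has finite volume and is bounded by two totally geodesic thrice-punctured spheres. Gluing the cores gives the complete hyperbolic structure on $M_r\setminus B$.

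Scale a cusp torus of $B$ so that $\partial F$ has length $1$. It is a union of $N+1$ flat annuli of circumference $1$. The height of the $i$th annulus is positive and depends only on $w_i$. Only five words occur, so the total height $H$ tends to infinity with $r$. The torus has area $H$, and the meridian of $B$ crosses every annulus. The normalized length of this meridian is thus at least $\sqrt H$. Once it exceeds $7.5832$, the theorem of Hodgson and Kerckhoff \cite[Theorem 1.2]{hk}, with the other cusps left complete (see also \cite[\S5]{fps}), shows that $M_r$ is hyperbolic and that $B$ is a closed geodesic.
\end{proof}

From now on $r$ is large enough for Lemma \ref{lem:hyperbolic} to apply. We define $X$ and $x_0,\dots,x_N$ for $M_r$ as in Section \ref{subsec:filling}, and we let $z$ be the function $\chi\mapsto\chi(\gamma)$ on $X$.

\section{Character Variety of $M_r$}\label{sec:variety}

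\subsection{Normalized pairs}
Let $\K$ be an algebraically closed field containing $\Qb$, and let $\ell\in\K\setminus\{0,\pm1\}$.

\begin{defn}
A pair $(U,V)$ in $\SL_2\K$ is \emph{normalized} if $[U,V]=\operatorname{diag}(\ell,\ell^{-1})$.
\end{defn}

The action of $B_3$ preserves normalized pairs. Let $Q$ be the quadric surface of matrices
\[
U=\begin{pmatrix}\ell d&b\\ c&d\end{pmatrix},\qquad \ell d^2-bc=1.
\]
For $U\in Q$ we have $d=\tr U/(1+\ell)$, and we put $\delta=1-\ell d^2=-bc$. Subscripts and primes on $U$ carry over to $b,c,d,\delta$. When $\delta\ne0$, the matrix $U$ is determined by its trace and by $b$.

\begin{lemma}\label{lem:pairs}
Let $(U,V)$ be normalized.
\begin{enumerate}[label=(\arabic*)]
\item $U\in Q$ and $V_{22}=\ell V_{11}$.
\item $\displaystyle cV_{12}=\frac{\tr UV}{1+\ell}-\frac{\ell\tr U\tr V}{(1+\ell)^2}$.
\item The matrix $U'=UV^2$ lies in $Q$ and satisfies
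\begin{equation}\label{eq:bilinear}
(1-\ell)(1+\ell dd')-cb'+\ell bc'=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=[U,V]$. Then $U^{-1}C$ is conjugate to $U^{-1}$, and $CV$ is conjugate to $V$. Comparing traces and dividing by $\ell-1$ gives (1).

The pairs $(UV,V)$ and $(UV^2,V)$ are normalized, so $UV$ and $U'$ lie in $Q$. In particular $(UV)_{22}=\tr UV/(1+\ell)$, which is (2).

Finally $I+U^{-1}U'=(\tr V)V$. The diagonal entries of the left side are $1+\ell dd'-bc'$ and $1+\ell dd'-cb'$. By (1) the second is $\ell$ times the first, which is \eqref{eq:bilinear}.
\end{proof}

For fixed $U$, equation \eqref{eq:bilinear} says that $U'$ lies in a plane $\Pi^+(U)$. For fixed $U'$, it says that $U$ lies in a plane $\Pi^-(U')$.

\begin{lemma}\label{lem:planes}
Let $U,U'\in Q$ with $\delta\delta'\ne0$.
\begin{enumerate}[label=(\arabic*)]
\item $Q\cap\Pi^+(U)$ is the affine part of a smooth conic.
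\item Suppose $d\ne d'$, and put $f=b'/b$. The projective planes $\Pi^+(U)$ and $\Pi^-(U')$ meet in a line. On this line the equation of $Q$ is a non-zero binary quadratic form whose discriminant, up to a non-zero square factor, is $\ell\Delta$, where
\[
\Delta=\Bigl(2\bigl(\delta f+\ell^2\delta'f^{-1}\bigr)+(1-\ell)^2(\ell dd'-1)\Bigr)^2-(1+\ell)^4\delta\delta'.
\]
\item If $\ell$ is transcendental, then $\Delta$, as a Laurent polynomial in $f$, has a simple non-zero root.
\end{enumerate}
\end{lemma}

\begin{proof}
The homogeneous equation of $Q$ is a quadratic form of determinant $\ell/4$. On a plane $A_1d+A_2b+A_3c+A_4=0$ the dual form takes the value $A_1^2/\ell-4A_2A_3-A_4^2$. The coefficient vectors of $\Pi^+(U)$ and $\Pi^-(U')$ are
\[
\bigl(\ell(1-\ell)d,\,-c,\,\ell b,\,1-\ell\bigr)\quad\text{and}\quad\bigl(\ell(1-\ell)d',\,\ell c',\,-b',\,1-\ell\bigr).
\]
On these the dual form takes the values $-(1+\ell)^2\delta$ and $-(1+\ell)^2\delta'$, and their inner product is $2(\delta f+\ell^2\delta'f^{-1})+(1-\ell)^2(\ell dd'-1)$.

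The first value is non-zero, so $\Pi^+(U)$ is not a tangent plane. This proves (1). If $d\ne d'$, the two vectors are not proportional. The planes then meet in a line, and by (1) this line is not contained in the quadric. The Gram determinant of the two vectors is $-\Delta$. Up to squares, the determinant of a non-degenerate form on a subspace is its full determinant times the determinant of the dual form on the annihilator. This proves (2).

For (3), put $y=\delta f+\ell^2\delta'f^{-1}$. As a polynomial in $y$, $\Delta$ has two simple roots, which differ by $\pm(1+\ell)^2\sqrt{\delta\delta'}$. The two critical values of $f\mapsto y$ differ by $\pm4\ell\sqrt{\delta\delta'}$. Since $(1+\ell)^2\ne\pm4\ell$, one of the roots is not a critical value, and its preimages are simple roots in $f$.
\end{proof}

\subsection{Generic representations}
Given a representation $\pi_1(M_r)\to\SL_2\K$, we write $U_i,V_i,V_i'$ for the images of $u_i,v_i,v_i'$.

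\begin{defn}
The representation is \emph{generic} if $\gamma$ is sent to $\operatorname{diag}(\ell,\ell^{-1})$ with $\ell\ne\pm1$, if $\tr U_0=x_0$, if $\delta_i\ne0$ for all $i$, and if $\tr U_1,\dots,\tr U_N$ are algebraically independent over $\Qb$.
\end{defn}

The next proposition is the irreducibility statement we need. It is the reason for beginning with six copies of $t^{-2}$.

\begin{prop}\label{prop:unique}
The polynomial relations over $\Qb$ satisfied by $\tr U_1,\dots,\tr U_N$ and $\ell$ are the same for all generic representations, over all fields $\K$.
\end{prop}

\begin{proof}
Conjugate by a diagonal matrix so that $b_0=1$. Then $U_0$ is determined by $\ell$. We list some of the data of the representation in steps. The item in each step is a point of a geometrically irreducible variety defined over the field generated by the earlier items.
\begin{enumerate}[label=(\alph*)]
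\item The eigenvalue $\ell$ is a point of the affine line.
\item Since $w_{N+1}=t^2$, we have $U_N=U_0(V_0')^2$. So $U_N$ is a point of the conic $Q\cap\Pi^+(U_0)$.
\item For $i=N,N-1,\dots,7$ in turn, $V_i'$ is a point of $\{V:(U_i,V)\text{ is normalized}\}$. This set is a coset of the centralizer of $U_i$, and it is an irreducible curve because $\tr U_i\ne\pm2$. By \eqref{eq:presentation}, the pair $(U_i,V_i')$ determines $U_{i-1}$.
\item The matrices $U_2$ and $U_4$ are points of $Q$.
\end{enumerate}
Let $E$ be the field generated over $\Qb$ by all these items. The dimensions of the varieties add up to $1+1+(N-6)+4=N$.

The only matrices $U_i$ not yet accounted for are $U_1,U_3,U_5$. Since $w_1=\dots=w_6=t^{-2}$, they satisfy
\begin{equation}\label{eq:odd}
U_i\in Q\cap\Pi^+(U_{i-1})\cap\Pi^-(U_{i+1})\qquad(i=1,3,5).
\end{equation}
As $\tr U_{i-1}\ne\tr U_{i+1}$, Lemma \ref{lem:planes}(2) shows that they are algebraic over $E$. Hence the $N$ independent traces are algebraic over $E$, and $E$ has transcendence degree exactly $N$. It follows that in each step the item is a generic point of its variety. By induction over the steps, the fields $E$ of any two generic representations are isomorphic over $\Qb$, by an isomorphism which matches the listed items.

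It also follows that $\ell$ is transcendental, and that $E=E_0(b_2,b_4)$ is a rational function field in two variables. Here $E_0$ is generated by the items in (a), (b) and (c) together with $d_2$ and $d_4$. The discriminants $\ell\Delta_1,\ell\Delta_3,\ell\Delta_5$ of the three intersections \eqref{eq:odd} are Laurent polynomials over $E_0$ in
\[
b_2,\qquad b_4/b_2,\qquad b_6/b_4
\]
respectively. Work in the $(b_2,b_4)$-torus over $\overline{E_0}$. By Lemma \ref{lem:planes}(3), each discriminant has a simple zero along a curve on which the other two do not vanish identically. So they are independent in $E^*/(E^*)^2$, and the eight solutions $(U_1,U_3,U_5)$ of \eqref{eq:odd} are all conjugate over $E$. The isomorphism between the fields $E$ therefore extends to one which matches all the $U_i$.
\end{proof}

\subsection{Expansions near $\ell=0$}
We now solve the equations for a single slab when $\ell$ is small, keeping the traces of the twisting curves bounded. Ideal points of this kind were studied by Ohtsuki \cite{ohtsuki} for two-bridge knots and by Segerman \cite{segerman} for punctured torus bundles. What we need is the first order term and control of the denominators.

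Define polynomials $f_a$, $a\in\Z$, by $f_0=0$, $f_1=1$ and $f_{a+1}(\xi)=\xi f_a(\xi)-f_{a-1}(\xi)$. Then $g^a=f_a(\tr g)g-f_{a-1}(\tr g)I$ for $g\in\SL_2\K$. Put
\[
\mathcal R=\Z[x,x'][[e]],\qquad \varepsilon=8e,\qquad \ell=\varepsilon^2.
\]
Let $w=t^{k_1}s^{k_2}t^{k_3}\cdots t^{k_q}$, with $q$ odd and all $|k_j|\in\{2,3\}$. Choose $\eta_0=\pm1$, and for $1\le j\le q$ set
\[
\begin{array}{lll}
\theta_j=0,&\eta_j=-\eta_{j-1}&\text{if }|k_j|=2,\\
\theta_j=\pm1\text{ (either choice)},&\eta_j=-\theta_j\eta_{j-1}&\text{if }|k_j|=3.
\end{array}
\]
Also set $\theta_0=x$ and $\theta_{q+1}=x'$.

\begin{lemma}\label{lem:expansion}
For each such choice there is a series $\varphi\in\mathcal R$ with
\begin{equation}\label{eq:firstorder}
\varphi\equiv\eta_0\cdots\eta_q\Bigl(1+4e\sum_{j=0}^q(-1)^j\eta_j\theta_j\theta_{j+1}\Bigr)\pmod{e^2}
\end{equation}
and the following property. For every ring homomorphism $\mathcal R\to\K$ which does not kill $e$, there is a normalized pair $(U,V)$ over $\K$ such that $(U',V')=(U,V)w$ satisfies
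\[
\tr U=x,\qquad\tr U'=x',\qquad\delta\delta'\ne0,\qquad b'=\varphi b.
\]
For $w=t^{-2}$ we have $\varphi\equiv-1-64x(x+x')e^2\pmod{e^3}$.
\end{lemma}

\begin{proof}
Put $a_j=(-1)^jk_j$. Given a pair $(U,V)$, define $g_0=U$, $g_1=V$ and $g_{j+1}=g_{j-1}g_j^{a_j}$ for $1\le j\le q$. Applying the syllables of $w$ one at a time produces the pairs $(g_0,g_1)$, $(g_2,g_1)$, $(g_2,g_3)$, and so on, ending with $U'=g_{q+1}$. Write $\xi_j=\tr g_j$ and $Y_j=\varepsilon\tr(g_jg_{j+1})$. For $1\le j\le q$ we have
\begin{align}
f_{a_j}(\xi_j)Y_{j-1}&=\varepsilon\bigl(\xi_{j+1}+f_{a_j-1}(\xi_j)\xi_{j-1}\bigr),\label{eq:rec1}\\
Y_j&=f_{a_j+1}(\xi_j)Y_{j-1}-\varepsilon f_{a_j}(\xi_j)\xi_{j-1}.\label{eq:rec2}
\end{align}
By Fricke's identity, for any $0\le j\le q$ the condition $\tr[U,V]=\ell+\ell^{-1}$ reads
\begin{equation}\label{eq:fricke}
Y_j^2-\varepsilon\xi_j\xi_{j+1}Y_j+\varepsilon^2(\xi_j^2+\xi_{j+1}^2-2)=1+\varepsilon^4.
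\end{equation}

Set $\xi_0=x$ and $\xi_{q+1}=x'$. Regard \eqref{eq:rec1}, \eqref{eq:rec2} and the case $j=0$ of \eqref{eq:fricke} as $2q+1$ equations in the unknowns $Y_0,\xi_1,Y_1,\dots,\xi_q,Y_q$. At $e=0$ they have the solution $\xi_j=\theta_j$, $Y_j=\eta_j$. Indeed $f_{a_j}(\theta_j)=0$, while $f_{a_j+1}(\theta_j)$ is $-1$ if $|a_j|=2$ and $-\theta_j$ if $|a_j|=3$.

Substitute $\xi_j=\theta_j+4\tilde\xi_j$ and $Y_j=\eta_j+4\tilde Y_j$ for the unknowns. Divide \eqref{eq:fricke} by $8$, divide \eqref{eq:rec2} by $4$, and divide \eqref{eq:rec1} by $4f'_{a_j}(\theta_j)$, which is $\pm4$ or $\pm8$. Since $\varepsilon=8e$, the new equations still have coefficients in $\Z[x,x']$. Their Jacobian at the origin is triangular, in the order listed, with diagonal entries $\pm1$. The formal implicit function theorem gives a solution in $\mathcal R$.

Now map this solution to $\K$. The elements $1\pm\ell$ are units of $\mathcal R$, so $\ell\ne0,\pm1$ in $\K$. Choose a pair $(U,V)$ for which $U$, $V$, $UV$ have traces $\xi_0$, $\xi_1$, $Y_0/\varepsilon$. By \eqref{eq:fricke} we may conjugate it to a normalized pair. By \eqref{eq:rec1}, \eqref{eq:rec2} and induction, all the $\xi_j$ and $Y_j$ are the quantities defined above for this pair. In particular $\tr U'=x'$. Taking $\mathcal R\to\K$ to be injective, we see that \eqref{eq:fricke} holds in $\mathcal R$ for every $j$, and so
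\begin{equation}\label{eq:Y}
Y_j\equiv\eta_j+4e\,\theta_j\theta_{j+1}\pmod{e^2}.
\end{equation}

Let $j^*$ be the even one of $j$ and $j+1$, and put
\[
R_j=\frac{Y_j-\varepsilon^3\xi_j\xi_{j+1}(1+\ell)^{-1}}{(1+\ell)\bigl(1-\ell\xi_{j^*}^2(1+\ell)^{-2}\bigr)}.
\]
The second factor of the denominator is the quantity $\delta$ of $g_{j^*}$. It is a unit of $\mathcal R$, so it is non-zero in $\K$. Also $R_j$ is a unit, and $R_j\equiv Y_j$ modulo $e^2$. By Lemma \ref{lem:pairs}(2),
\[
\frac{(g_{j+1})_{12}}{(g_j)_{12}}=\Bigl(-\frac{R_j}{\varepsilon}\Bigr)^{(-1)^j}.
\]
Since $q$ is odd, $b'/b$ equals $\varphi=\prod_{j=0}^qR_j^{(-1)^j}$. Now \eqref{eq:firstorder} follows from \eqref{eq:Y}.

For $w=t^{-2}$, formula \eqref{eq:firstorder} gives $\varphi\equiv-1$ modulo $e^2$, and \eqref{eq:bilinear} gives
\[
\delta\varphi^2+(1-\ell)(1+\ell dd')\varphi-\ell\delta'=0.
\]
Comparing coefficients of $e^2$ yields $\varphi\equiv-1-\ell x(x+x')$ modulo $e^3$.
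\end{proof}

\section{Proof of the main result}\label{sec:proofs}
We deduce Theorem \ref{intro thm} from Theorems \ref{thm:gauss} and \ref{thm:criterion}. For each prime $p$, fix an extension of $|\cdot|_p$ to $\Qb$. This defines a $p$-adic Gauss norm on $\Qb(x_1,\dots,x_N)$.

\subsection{Non-integrality at the generic point}

\begin{theorem}\label{thm:gauss}
If $2^{10}p$ divides $r$, then the $p$-adic Gauss norm on $\Qb(x_1,\dots,x_N)$ has an extension to $\Qb(X)$ for which $|z|>1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:expansion} to each $w_i$ with $(x,x')=(x_{i-1},x_i)$, where $x_{N+1}=x_0=\pm2$. We get series $\varphi_i\in\Z[x_1,\dots,x_N][[e]]$. We choose the signs as follows.

For $w_i=t^{\pm2}$ the sum in \eqref{eq:firstorder} is zero.

For the $2r$ words $(t^2s^3t^3s^2t^2)^{\pm1}$ the sum has one non-zero term, equal to $\pm1$. Changing $\eta_0$ changes its sign, and we make it $+1$.

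For $w_{m+1}$ we have $(\theta_1,\dots,\theta_5)=(0,0,\theta_3,0,0)$. The sum is zero and $\eta_0\cdots\eta_5=-\theta_3$. We choose $\theta_3$ so that $\Phi=\varphi_1\cdots\varphi_{N+1}$ has constant term $1$.

With these choices,
\[
\Phi=1+8re+A_2e^2+A_3e^3+\cdots,\qquad A_j\in\Z[x_1,\dots,x_N].
\]
The terms of order at most one in each $\varphi_i$ have constant coefficients, and only $\varphi_2$ involves both $x_1$ and $x_2$. By the last statement of Lemma \ref{lem:expansion}, the monomial $x_1x_2$ therefore has coefficient $64$ in $A_2$. In the Gauss norm we thus have $|A_j|\le1$ for all $j$, and
\[
|8r|<|64|^2\le|A_2|^2.
\]

Let $L$ be the completion of $\Qb(x_1,\dots,x_N)$. Substituting $e=-8ry/A_2$ gives
\[
\frac{\Phi-1}{8re}=1-y+\sum_{j\ge3}A_j\frac{(8r)^{j-2}}{A_2^{\,j-1}}(-y)^{j-1}.
\]
The $j$th coefficient in the sum has norm at most $(|8r|/|A_2|^2)^{j-2}$. These bounds are less than $1$ and tend to $0$. By Hensel's lemma there is a root $y\in L$ with $|y|=1$. So $\Phi(e)=1$ for some $e\in L$ with $0<|e|<1$.

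All our series converge at this $e$. Lemma \ref{lem:expansion} gives, for each slab, a normalized pair over $\overline L$ with end traces $x_{i-1}$ and $x_i$. Conjugate these pairs in turn by diagonal matrices, so that the matrix $U'$ of each slab equals the matrix $U$ of the next. This is possible because the two matrices lie in $Q$, have the same trace, and have $\delta\ne0$. Since $\Phi(e)=1$, the last $U'$ equals the first $U$. The relations \eqref{eq:presentation} hold, so we have a representation of $\pi_1(M_r)$. It is generic, with $\tr U_i=x_i$ and $0<|\ell|<1$.

A second generic representation comes from $X$. Take a representation over $\overline{\Qb(X)}$ whose character is the generic point of $X$. By Lemma \ref{lem:hyperbolic} we have $z(\chi_\infty)\ne\pm2$. So we may assume that $\gamma$ is sent to $\operatorname{diag}(\ell_X,\ell_X^{-1})$ with $\ell_X\ne\pm1$. The functions $\delta_i=1-x_i^2/(z+2)$ do not vanish at $\chi_\infty$, where $x_i^2=4$. Hence this representation is generic too.

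By Proposition \ref{prop:unique}, there is an embedding $\Qb(x_1,\dots,x_N,\ell_X)\to L$ which fixes $\Qb(x_1,\dots,x_N)$ and sends $\ell_X$ to $\ell$. Pull back the absolute value and extend it to $\Qb(X)(\ell_X)$. Then $|z|=|\ell+\ell^{-1}|>1$.
\end{proof}

\subsection{From the generic point to the knots}
The following criterion does not depend on our particular manifold.

\begin{theorem}\label{thm:criterion}
Let $X$ be an irreducible affine variety of dimension $N$ over $\Qb$, with regular functions $x_1,\dots,x_N,z$. Assume that the $x_i$ are algebraically independent, and that their $p$-adic Gauss norm has an extension to $\Qb(X)$ with $|z|>1$. Let $\chi_n\in X(\Qb)$, and write $x_i(\chi_n)=\lambda_{i,n}+\lambda_{i,n}^{-1}$. If the sequence $(\lambda_{1,n},\dots,\lambda_{N,n})$ is strict and its heights tend to $0$, then $z(\chi_n)$ is non-integral over $p$ for all large $n$.
\end{theorem}

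\begin{proof}
Adjoin to $\Qb(X)$ elements $\lambda_i$ with $\lambda_i+\lambda_i^{-1}=x_i$. Let $\lambda:Z\to\PP^N$ be the normalization, in the resulting field, of the projective space with coordinates $(1:\lambda_1:\dots:\lambda_N)$. There is a dominant rational map $Z\dashrightarrow X$. Choose a number field $k$ over which these varieties and maps, and the function $z$, are defined. Let $v$ be the place of $k$ given by $|\cdot|_p$.

By Theorem \ref{thm:zhang} the sequence $(\lambda_{1,n},\dots,\lambda_{N,n})$ is generic, and hence so is $(\chi_n)$. For large $n$ we can therefore lift $\chi_n$ to a point $P_n\in Z(\Qb)$ with $\lambda_i(P_n)=\lambda_{i,n}^{\pm1}$. The sequence $(P_n)$ is generic and $h(\lambda(P_n))\to0$, so Theorem \ref{thm:yuan} applies.

Extend the given absolute value to $\Qb(Z)$. It defines a point $\zeta$ of the Berkovich space of $Z_{k_v}$. The $x_i$ have norm $1$ and algebraically independent residues, so the same is true of the $\lambda_i$. Thus $\zeta$ lies over the Gauss point and has positive mass in the limit measure. The set where $z$ is regular and $|z|>1$ is an open neighborhood of $\zeta$. It must therefore meet the Galois orbit of $P_n$ for all large $n$. This means that a conjugate of $z(\chi_n)$ has $p$-adic absolute value greater than $1$.
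\end{proof}

We return to $M_r$. For large $n$ the knot $K_{r,n}$ is hyperbolic. Let $\chi_n\in X(\Qb)$ be the corresponding character from Section \ref{subsec:filling}, and let $\lambda_{i,n}$ be the eigenvalues \eqref{eq:filling}. The height estimate below is of the type used by Jeon \cite{jeon} in his work on trace fields of Dehn fillings.

\begin{lemma}\label{lem:small}
The sequence $(\lambda_{1,n},\dots,\lambda_{N,n})$ is strict, and its heights tend to $0$.
\end{lemma}

\begin{proof}
Let $X^\circ\subset X$ be the open set on which $(x_1,\dots,x_N)$ is quasi-finite. It contains $\chi_\infty$, and so it contains $\chi_n$ for large $n$. For each regular function $g$ on $X$ there is a constant $C$ such that
\[
h(g(\chi))\le C\Bigl(1+\sum_jh(x_j(\chi))\Bigr)\qquad(\chi\in X^\circ(\Qb)).
\]
Indeed, on any irreducible subvariety of $X^\circ$ the function $g$ satisfies a non-trivial polynomial equation over the $x_j$. This gives the bound wherever the leading coefficient is non-zero, and Noetherian induction does the rest.

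Take $g$ to be the trace of $h_i$. Its value at $\chi_n$ is $\pm(\lambda_{i,n}^{n_i}+\lambda_{i,n}^{-n_i})$. Since $h(\lambda+\lambda^{-1})=2h(\lambda)+O(1)$, summing over $i$ gives
\[
\min_i|n_i|\cdot\sum_ih(\lambda_{i,n})\le C'\Bigl(1+\sum_ih(\lambda_{i,n})\Bigr)
\]
with $C'$ independent of $n$. So the heights tend to $0$.

Now suppose that $\prod_i\lambda_{i,n}^{k_i}=1$ for infinitely many $n$, where the $k_i$ are not all zero. By \eqref{eq:filling}, the sum $\sum_ik_i/(n_i-\tau_i)$ is then an integer. It tends to $0$, so it vanishes for infinitely many $n$. Write $i'=N+1-i$, and let $i\le m$ be the least index with $(k_i,k_{i'})\ne(0,0)$. We have $n_{i'}=\kappa-n_i$, where $\kappa$ is $0$ or $1$. By \eqref{eq:coefficients}, the terms with indices other than $i$ and $i'$ are $O(n_i^{-3})$. Hence
\[
0=\frac{k_i-k_{i'}}{n_i}+\frac{k_i\tau_i+k_{i'}(\tau_{i'}-\kappa)}{n_i^2}+O(n_i^{-3}).
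\]
It follows that $k_i=k_{i'}\ne0$, and then that the shapes of the cusps $J_i$ and $J_{i'}$ add up to $\kappa$. This is impossible, because their imaginary parts are non-zero and have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro thm}]
Choose a multiple $r$ of $2^{10}\prod_{p\in P}p$ which is large enough for Lemma \ref{lem:hyperbolic}. By Lemma \ref{lem:knots}, the knots $K_{r,n}$ lie on the fiber of the trefoil $B$. For large $n$ they are hyperbolic. Their volumes are less than the volume of $M_r$ and converge to it, so infinitely many of them are distinct.

The trace of $B$ under the holonomy of $S^3\setminus K_{r,n}$ is $\pm z(\chi_n)$. By Theorem \ref{thm:gauss}, Lemma \ref{lem:small} and Theorem \ref{thm:criterion}, it is non-integral over each $p\in P$ once $n$ is large. The last sentence of the theorem follows from Section \ref{subsec:berge}.
\end{proof}

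\section{Final Remarks}\label{sec:final}

\subsection{Closed essential surfaces}
By Bass's theorem, the knots in Theorem \ref{intro thm} have closed essential surfaces in their exteriors. Baker \cite{bakerclosed} gives a topological algorithm which lists all such surfaces for a knot on the fiber of the trefoil. For our knots, a closed surface is detected by the holonomy representation itself, through its action on a Bruhat--Tits tree of any residue characteristic in $P$. We have not determined which surface this is, and we make no claim about primes outside $P$.

\subsection{The size of the examples}
The knots $K_{r,n}$ are explicit, but the appeal to equidistribution gives no bound on how large $n$ must be. The number of cusps of $M_r$ also grows with $P$, so our volume bound depends on $P$.

\begin{question}
What is the smallest volume of a two-generator knot with non-integral trace? Can the volume bound in Theorem \ref{intro thm} be made independent of $P$?
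\end{question}

\end{document}
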